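\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ep{\epsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\<{\langle}
\def\>{\rangle}
\def\1{\mathbf{1}}
\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\cS{\mathcal{S}}
\def\tR{\tilde R}
\def\be{\mathbf{e}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title{Ancestral Lineages in a Noisy Fisher Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durrett and Fan \cite{DF} showed that the densities of the advantageous cells and of a neutral tracer in a one-dimensional biased voter model converge to a system of Wright-Fisher SPDEs. Under the same hypotheses, we prove that the convergence holds conditionally on the whole history of the density, and that it extends to the spatial genealogy of any finite sample of advantageous cells. Given the limiting density $u$, the lineages are independent diffusions with drift $2\alpha\,\partial_x\log u$, and they coalesce at rate $4\gamma/u$ per unit of intersection local time. Since $u$ is not differentiable and has zeros, these diffusions must first be constructed. Doing so makes rigorous the lineage equation of Hallatschek and Nelson \cite{HN}, a problem left open in \cite{DF}. The key is a bound on the probability that two families are both present at a place where the density is nearly zero.
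\end{abstract}

\section{Introduction}

When a population invades new territory, or a tumor grows into the surrounding tissue, much of its later genetic composition is decided by a small number of individuals at the front. The density there is low and strongly affected by chance. It is natural to ask what the history of this random density tells us about the ancestry of a sample. Hallatschek and Nelson \cite{HN} proposed an answer on nonrigorous grounds. In this paper we prove that their answer is correct for the model studied by Durrett and Fan \cite{DF}.

In that model every deme $x\in L_n^{-1}\ZZ$ has $M_n$ sites, each holding a cell of type 0 or 1. Two sites are neighbors if their demes are adjacent. A cell replaces any given neighbor by its own offspring at rate $r_n$ if it has type 0, and at rate $r_n+\theta/R_n$ if it has type 1, where $\theta\ge0$. Throughout we make the assumptions of \cite{DF}:
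\begin{equation}\label{scaling}
\frac{r_nM_n}{L_n^2}\to\alpha\in(0,\infty),\quad \frac{M_n}{R_n}\to\beta\in[0,\infty),\quad \frac{r_n}{L_n}\to\gamma\in[0,\infty),\quad L_n\to\infty,\quad L_nR_n\to\infty.
\end{equation}
We abbreviate $b=2\theta\beta$ and $\kappa=4\gamma$.

\subsection{The limit of the densities}

Let $u^n_t(x)$ be the fraction of type 1 cells in deme $x$. Suppose that some type 1 cells carry a neutral label, the tracer, which is passed to their offspring, and let $\ell^n_t(x)$ be the fraction of labeled cells. Both functions are extended to $\RR$ by linear interpolation. We give $C(\RR)$ the topology of locally uniform convergence, and assume that the deterministic initial states satisfy $(u_0^n,\ell_0^n)\to(f_0,g_0)$ in $C(\RR)^2$. Write $\<f,g\>=\int fg\,dx$. Our starting point is the main result, Theorem 4, of \cite{DF}, which builds on work of Mueller and Tribe \cite{MT}.

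\begin{theorem}[Durrett and Fan]\label{DF}
The pair $(u^n,\ell^n)$ converges in distribution in $D([0,\infty),C(\RR)^2)$ to a continuous process $(u,\ell)$, with $0\le\ell\le u\le1$, that solves
\begin{equation}\label{spde}
\partial_tu=\alpha\Delta u+bu(1-u)+\dot\cM,\qquad \partial_t\ell=\alpha\Delta\ell+b\ell(1-u)+\dot\cM'.
\end{equation}
Here $\cM,\cM'$ are continuous martingale measures, white in space. With respect to $dt\,dx$ their quadratic variations have densities $\kappa u(1-u)$ and $\kappa\ell(1-\ell)$, and their covariation has density $\kappa\ell(1-u)$.
\end{theorem}

Limit theorems for the density have since been proved on metric graphs \cite{Fan} and for general drift and noise coefficients \cite{GY}. Results of this kind do not describe what happens conditionally on $u^n$, because conditional laws need not converge when joint laws do.

\subsection{Lineage dynamics}

Let $Z_r$ be the location at time $t-r$ of the ancestor of a type 1 cell found at $x$ at time $t$. The prediction of \cite{HN}, written in a fixed frame, is that given $u$
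\begin{equation}\label{HN}
dZ_r=2\alpha\,\partial_x\log u_{t-r}(Z_r)\,dr+\sqrt{2\alpha}\,dB_r,\qquad Z_0=x.
\end{equation}
Section 1.5 of \cite{DF} asks for a rigorous version of this statement. It points out two obstacles when $\gamma>0$: the density has less than half a derivative in space, and it vanishes on whole intervals.

Lineage dynamics of this form have been established in situations where the density is asymptotically deterministic. Etheridge and Penington \cite{EP} did this for bistable waves, and Etheridge, Kurtz, Letter, Ralph and Tsui \cite{EKLRT} for locally regulated populations. See also \cite{FSTT} for tracers in a small noise limit. Without space, genealogies in a randomly fluctuating background were treated by Barton, Etheridge and Sturm \cite{BES}. We know of no earlier construction of \eqref{HN} when the white noise survives in the limit.

Let $p_\ep$ be the centered normal density with variance $\ep$, let $P_\ep$ be convolution with $p_\ep$ in every space variable, and write $f^\ep=P_\ep f$. Until $u$ dies out, $u^\ep$ is positive and smooth in space. So \eqref{HN} with $u^\ep$ in place of $u$ is an ordinary SDE, in which $B$ is independent of $u$. Call the law of its solution, given $u$, $H^\ep_{t,x}$.

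\begin{theorem}\label{lineage}
Let $t>0$ and $x\in\RR$. On $\{u_t(x)>0\}$, $H^\ep_{t,x}$ converges weakly, in probability as $\ep\to0$, to a probability measure $H_{t,x}$ on $C[0,t]$ that is determined by $u$ up to time $t$. These measures form a Markov family: for fixed $s\in(0,t)$, almost surely under $H_{t,x}$ we have $u_s(Z_{t-s})>0$, and given $(Z_r)_{r\le t-s}$ the rest of the path has law $H_{s,Z_{t-s}}$.
\end{theorem}

We take $H_{t,x}$ as the meaning of \eqref{HN}. Theorem \ref{main} will show that it is the law of the true lineage.

\subsection{Convergence of the genealogy}

Fix $t>0$, $x=(x_1,\dots,x_k)\in\RR^k$, and demes $x_i^n\to x_i$. At time $t$ choose a type 1 cell uniformly from deme $x^n_i$, independently for each $i$. Let $X^i_r$ be the location of its ancestor $r$ units of time earlier. Let $T_{ij}$ be the time we must go back for lineages $i$ and $j$ to coalesce, with $T_{ij}=\infty$ if they are still distinct at time 0.

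The {\bf genealogy} of the sample is the pair $(X,T)$. Here $X\in D([0,t],\RR^k)$, and $T$ is an ultrametric with values in the compact set $[0,t]\cup\{\infty\}$. We write $\Pi_r$ for the partition in which $i$ and $j$ share a block when $T_{ij}\le r$. Let $Q^n$ be the conditional law of $(X,T)$ given the whole process $u^n$.

To describe the limit, fix $u$ and take independent paths $Z^i$ with laws $H_{t,x_i}$. For $i<j$ put
\begin{equation}\label{defA}
A^{ij}_r=\lim_{\delta\downarrow0}\,\liminf_{m\to\infty}\int_0^r\frac{\kappa\,p_{2^{-m}}(Z^i_v-Z^j_v)}{u_{t-v}(Z^i_v)\vee\delta}\,dv.
\end{equation}

\begin{lemma}\label{hazard}
Almost surely on $\{u_t(x_i)u_t(x_j)>0\}$, $A^{ij}$ is a continuous map from $[0,t]$ to $[0,\infty]$. If $\gamma>0$, then as long as $A^{ij}_r<\infty$ the local time $\cL_r=\lim_m\int_0^rp_{2^{-m}}(Z^i_v-Z^j_v)\,dv$ exists, and
$$
A^{ij}_r=4\gamma\int_0^r\frac{d\cL_v}{u_{t-v}(Z^i_v)}.
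$$
\end{lemma}

Let $\be_{ij}$ be independent mean one exponentials and let $S_{ij}=\inf\{r\le t:A^{ij}_r\ge\be_{ij}\}$, with $\inf\emptyset=\infty$. Start from the partition into singletons, and call the least element of a block its leader. At time $S_{ij}$, merge the blocks of $i$ and $j$ if both are still leaders. At all times $X^i$ follows the path $Z^l$ of its current leader $l$. Let $Q_{t,x}$ be the law of the resulting genealogy, given $u$. Finally set
$$
U_t(x)=\prod_iu_t(x_i),\qquad U^n=\prod_iu^n_t(x^n_i).
$$
We can now state our main theorem.

\begin{theorem}\label{main}
For every $k\ge1$, $t>0$ and $x\in\RR^k$,
$$
(u^n,\ U^nQ^n)\ \Rightarrow\ (u,\ U_t(x)\,Q_{t,x}),
$$
where finite measures on the space of genealogies are given the weak topology.
\end{theorem}

The factors $U^n$ and $U_t(x)$ only serve to discard the event that in the limit there is nobody to sample. On its complement, $Q^n$ itself converges to $Q_{t,x}$.

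\medskip\noindent
{\it Where the coefficients come from.} This paragraph is only motivation. Looking backwards, a type 1 lineage in deme $y$ jumps to $y\pm1/L_n$ at a rate of about $r_nM_n\,u(y\pm1/L_n)/u(y)$. If $u$ were smooth, this would give variance $2\alpha$ and the drift in \eqref{HN}. The parent is a specified cell with probability about $1/(M_nu)$, so two lineages in adjacent demes merge at rate $2r_n/u$. They are adjacent for a time $2/L_n$ per unit of local time, which leads to $4\gamma/u$.

\subsection{Tracer dynamics given the density}

The next result is the conditional form of Theorem \ref{DF}. Let $\rho=\ell/u$, with $0/0=0$.

\begin{theorem}\label{tracer}
We have $\big(u^n,\P(\ell^n\in\cdot\mid u^n)\big)\Rightarrow\big(u,\P(\ell\in\cdot\mid u)\big)$, where the second coordinates are random laws on $D([0,\infty),C(\RR))$. The conditional moments are
\begin{equation}\label{duality}
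\E\Big[\prod_{i=1}^k\rho_t(x_i)\,\Big|\,u\Big]=Q_{t,x}\Big[\prod_{B\in\Pi_t}\rho_0(X^{\min B}_t)\Big]\qquad\text{on }\{U_t(x)>0\}.
\end{equation}
The conditional mean $m=\E(\ell\mid u)$ solves $\partial_tm=\alpha\Delta m+bm(1-u)+(m/u)\dot\cM$. The ratio $m/u$ has a weak derivative in space on $\{u>0\}$, and for every $T<\infty$
\begin{equation}\label{H1}
\E\int_0^T\!\!\int_{\{u_t>0\}}u_t\,|\partial_x(m_t/u_t)|^2\,e^{-|x|}\,dx\,dt<\infty.
\end{equation}
\end{theorem}

In \cite{DF} a formal computation leads to
$$
\partial_t\rho=\alpha\Delta\rho+2\alpha\,\partial_x\log u\cdot\partial_x\rho+\sqrt{4\gamma\rho(1-\rho)/u}\;\dot W.
$$
Formula \eqref{duality} is the moment duality that this equation would have if $u$ were a given smooth positive function. It holds although the coefficients are not defined.

\subsection{Concluding remarks}

Drifts as rough as the one in \eqref{HN} occur for the continuum directed polymer \cite{AKQ,DD}, but there the field under the logarithm is strictly positive. The zeros are a serious matter. Li and Sun \cite{LS} recently used perturbations in regions of low density to disprove pathwise uniqueness for the SPDE of super-Brownian motion. Accordingly, we do not claim that the linear equation for $m$ has only one weak solution. We show that the particle system and the smoothed equation select the same one. Our results concern type 1 cells over a fixed time horizon. They do not address the Bolthausen-Sznitman coalescent conjectured in \cite{BDMM} for weak noise and long times.

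The proof uses a commutator estimate in the spirit of DiPerna and Lions \cite{DL}. Near the zeros of $u$ it is guided by the work of Mueller, Mytnik and Perkins \cite{MMP}. They showed that small values of the super-Brownian density are governed by the principal eigenvalue $\lambda_0\in(1/2,1)$ of a killed Ornstein-Uhlenbeck operator. Numerically $\lambda_0\approx0.888$, see \cite{HP}. In their language, what we need is $\lambda_0>3/4$. We obtain the required exponent directly, from two explicit comparison functions.

In Section \ref{sec:mp} we show that the conditional moments of tracers satisfy a closed linear system in the limit. Section \ref{sec:comp} compares its solutions with the smoothed lineages. Theorem \ref{lineage} is proved in Section \ref{sec:lin}, and the remaining results in Section \ref{sec:gen}. The estimate near the zeros is postponed to Section \ref{sec:two}, and the comparison functions are checked in Section \ref{sec:ineq}.

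\section{Approximate martingale problems}\label{sec:mp}

In this section $M=M_n$, $L=L_n$, $\tilde r_n=\theta/R_n$, and $\bar f(v)=f(v-1/L)+f(v+1/L)$. By \eqref{scaling}, $\tilde r_n/L\to0$, $\tilde r_nM\to\theta\beta$, and $M/L$ is bounded below.

\subsection{Conditioning on the density}

The process $u^n$ is Markov. Its value in deme $v$ goes up and down by $1/M$ at the respective rates
\begin{equation}\label{rates}
(r_n+\tilde r_n)M^2(1-u^n(v))\,\bar u^n(v)\qquad\text{and}\qquad r_nM^2u^n(v)\,(2-\bar u^n(v)).
\end{equation}
We may therefore run $u^n$ first and fill in the cells using independent randomness, as follows.
\begin{itemize}
\item At a down jump, a uniformly chosen type 1 cell in $v$ becomes type 0.
\item At an up jump, a uniformly chosen type 0 cell in $v$ is replaced by the offspring of a uniformly chosen type 1 cell from the two adjacent demes.
\item For each ordered pair of neighboring sites, at rate $r_n+\tilde r_n$ the first cell replaces the second, provided both have type 1.
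\end{itemize}
This gives the correct rate to every event that involves a type 1 cell. The conditional expectation $\E^n=\E(\,\cdot\mid u^n)$ is integration over the added randomness. In particular, if a random variable is determined by time $t$, then its conditional expectation depends on $u^n$ only up to time $t$.

\subsection{Conditional moments}

Fix $k$ and a starting time $s\ge0$. At time $s$ give each type 1 cell a set of labels from $\{1,\dots,k\}$, to be inherited by its offspring, and choose a weight $\chi^n\in[0,1]$. Both may depend on the history up to time $s$ and on independent randomness. For $B\neq\emptyset$, let $\eta^B_t(a)$ be the indicator that the cell at site $a$ has type 1 and carries all labels in $B$, and let $\ell^{n,B}_t$ be the density of such cells. We assume that each sequence $\ell^{n,B}_s$ is tight in $C(\RR)$.

For a partition $\pi$ of $\{1,\dots,k\}$ with blocks $B_1,\dots,B_d$, ordered by their leaders, let
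$$
\Phi^{n,\pi}_t(x)=\E^n\Big[\chi^n\prod_{i=1}^d\ell^{n,B_i}_t(x_i)\Big],\qquad t\ge s,\ x\in\RR^d.
$$
We usually omit $\pi$. If $f$ is a family of functions indexed by partitions and $i<j$, then $f^{ij}(x)$ denotes the member in which $B_i$ and $B_j$ are merged, evaluated at $x$ with $x_j$ deleted. Recall that $C$-tight means tight in the Skorokhod space with continuous limit points.

\begin{lemma}\label{limit}
The sequence $(u^n,\chi^n,(\ell^{n,B})_B,(\Phi^{n,\pi})_\pi)$ is $C$-tight. For a subsequential limit, let $\cG_t$ be generated by $u$ and the $\Phi^\pi$ up to time $t$. Each $(u,\ell^B)$ solves \eqref{spde} from time $s$ on, and
\begin{equation}\label{cond}
\Phi_t(x)=\E\Big[\chi\prod_i\ell^{B_i}_t(x_i)\,\Big|\,\cG_\infty\Big].
\end{equation}
In particular $0\le\Phi\le U$. Moreover, $\cM$ is a $\cG_t$-martingale measure and, in the weak sense,
\begin{equation}\label{Phi}
d\Phi=\Big[\alpha\Delta\Phi+\Theta\Phi+\kappa\sum_{i<j}\delta_0(x_i-x_j)(\Phi^{ij}-\Phi)\Big]dt+\sum_i\frac{\Phi}{u(x_i)}\,\dot\cM(t,x_i)\,dt,
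\end{equation}
where $\Theta(x)=b\sum_i(1-u(x_i))$.
\end{lemma}

Taking $\chi^n=1$ and giving every type 1 cell all the labels shows that $U$ also solves \eqref{Phi}.

\begin{proof}
{\bf Tightness.} Each $\ell^{n,B}$ is a tracer. So Theorem \ref{DF} and the Markov property at time $s$ give the assertions about $(u^n,\ell^{n,B})$. On a compact subset of space-time, the modulus of continuity of $\Phi^n$ is at most the conditional expectation of that of $\prod_i\ell^{n,B_i}$. Since these fields are bounded, $\Phi^n$ is $C$-tight. The difference $\chi^n\prod_i\ell^{n,B_i}_t(x_i)-\Phi^n_t(x)$ is orthogonal to every bounded continuous function of $(u^n,(\Phi^{n,\pi})_\pi)$. This property passes to the limit and gives \eqref{cond}.

\step{Drift terms.} For sites $a=(a_1,\dots,a_d)$ put $f(a)=\chi^n\prod_i\eta^{B_i}(a_i)$. Let $Y(x)$ be $M^{-d}$ times the sum of $f(a)$ over \emph{distinct} sites with $a_i$ in deme $x_i$. Then $\E^nY=\Phi^n+O(1/M)$. If $\xi(c)$ is the type at site $c$, and $a^{i\to c}$ is $a$ with $a_i$ replaced by $c$, then for distinct sites the drift of $f(a)$ is
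$$
\sum_i\sum_{c\sim a_i}\big[(r_n+\tilde r_n)f(a^{i\to c})-r_nf(a)-\tilde r_n\xi(c)f(a)\big].
$$
Sum over $a$, treating separately the terms in which $c$ is one of the $a_j$. Let $n_i$ be the number of $j\ne i$ with $x_j=x_i$, and let $\bar Y_i$ be the bar operation applied in the $i$th variable. The drift of $Y(x)$ is then
\begin{align}
&\sum_i\Big[r_nM(\bar Y_i-2Y)+\tilde r_nM\big(\bar Y_i-\bar u^n(x_i)Y\big)\Big]\label{d1}\\
&\quad+(r_n+\tilde r_n)\sum_{i\ne j}\Big[\1_{\{|x_i-x_j|=1/L\}}\Big(1-\frac{n_i}M\Big)Y^{i\to j}-\1_{\{x_i=x_j\}}\bar Y_i\Big].\label{d2}
\end{align}
Here $Y^{i\to j}$ is the field in which $B_i\cup B_j$ is a single block located at $x_j$.

The coefficients depend only on $u^n$. Hence, in the filtration of $u^n$, the drift of $\E^nY$ is the same expression with $\E^nY$ in place of $Y$. Multiply by $L^{-d}\phi(x)$, where $\phi\in C_c^\infty(\RR^d)$, and sum over $x$. By Skorokhod's representation we may suppose that the fields converge locally uniformly. After summation by parts, \eqref{d1} gives $\alpha\Delta\Phi+\Theta\Phi$ in the limit. In \eqref{d2} each unordered pair contributes four terms of each sign, from two orders and two neighboring demes. Since $(r_n+\tilde r_n)/L\to\gamma$, these give the diagonal terms in \eqref{Phi}.

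\step{White noise.} Let $N^n$ be the martingale part of $L^{-d}\sum_x\phi(x)\E^nY(x)$. Between jumps of $u^n$ in the demes involved, $\E^nY$ is Lipschitz in time, so $N^n$ is purely discontinuous.

Suppose that $u^n(v)$ jumps. Then $\E^nY(x)$ changes by $O(1/M)$, and it does not change unless some $x_i=v$. If $x_i=v$ and the other coordinates are more than $1/L$ from $v$, the construction above shows that the change is
$$
\frac{\E^n\bar Y_i(x)}{M\,\bar u^n(v)}\quad\text{at an up jump},\qquad-\frac{\E^nY(x)}{M\,u^n(v)}\quad\text{at a down jump},
$$
with all quantities evaluated just before the jump. The excluded $x$ form a fraction $O(1/L)$ of those that matter. So $N^n$ jumps by $\pm(ML)^{-1}K^{n,\pm}(v)$, where the $K^{n,\pm}$ are uniformly bounded, vanish outside a fixed compact set, and converge locally uniformly on $\{u>0\}$ to
$$
K(y)=\frac1{u(y)}\sum_i\int(\phi\,\Phi)\big|_{x_i=y}\prod_{j\ne i}dx_j .
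$$
Each rate in \eqref{rates}, divided by $M^2L$, converges to $2\gamma u(1-u)$, which vanishes where $u=0$. It follows that $\<N^n\>$ converges to $\kappa\iint K^2u(1-u)$. Likewise, the bracket of $N^n$ with the martingale part of $L^{-1}\sum_v\psi(v)u^n(v)$ converges to $\kappa\iint K\psi\,u(1-u)$.

All these martingales have bounded brackets on finite time intervals and vanishing jumps, so they are bounded in every $L^p$. Their limits $N$ and $\cM(\psi)$ are therefore continuous $\cG_t$-martingales with the limiting brackets. Consequently $N-\iint K\,d\cM$ has zero quadratic variation, which proves \eqref{Phi}.
\end{proof}

\section{Comparison with the smoothed lineages}\label{sec:comp}

Let $w(x)=\prod_i\operatorname{sech}x_i$ in any dimension. Then $|\Delta w|\le Cw$, and $P_aw\le Cw$ for $a\le1$. The process $e^{-Ct}\<u_t,w\>$ is a continuous nonnegative supermartingale, so $u$ stays at 0 after its extinction time $\zeta$. On compact subintervals of $[0,\zeta)$, $u^\ep$ has a Gaussian lower bound. Together with $u\le1$, this gives $|\partial_x\log u^\ep|\le C(1+|x|)$ with a random constant depending on $\ep$. So the smoothed lineages do not explode.

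Define $Q^\ep_{t,x}$ in the same way as $Q_{t,x}$, using independent paths with laws $H^\ep_{t,x_i}$ and the functionals
$$
A^{\ep,ij}_r=\int_0^rc^\ep_{t-v}(Z^i_v,Z^j_v)\,dv,\qquad c^\ep(y,y')=\frac{\kappa\,p_{2\ep}(y-y')\,u^{\ep/2}\big(\frac{y+y'}2\big)}{u^\ep(y)\,u^\ep(y')}.
$$
The choice of $c^\ep$ is explained by the identity
\begin{equation}\label{gauss}
p_\ep(y-z)\,p_\ep(y'-z)=p_{2\ep}(y-y')\,p_{\ep/2}\big(\tfrac{y+y'}2-z\big).
\end{equation}

Given $u$, the partition and the positions of its leaders form a Markov process. For each $\ep$, let $\tR^\pi_s:\RR^d\to[0,1]$ be continuous functions determined by $u$ up to time $s$. Start the smoothed process from $(\pi,x)$ at time $t$, run it back to time $s$, and let $\tR^\pi_t(x)$ be the expected value of $\tR_s$ at the final state. The coefficients are smooth in space and locally H\"older in time. So by interior parabolic regularity, $\tR$ is continuous on $[s,\zeta)$ and is a classical solution on $(s,\zeta)$ of
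\begin{equation}\label{kolm}
\partial_t\tR=\alpha\Delta\tR+2\alpha\nabla\log U^\ep\cdot\nabla\tR+\sum_{i<j}c^\ep(x_i,x_j)(\tR^{ij}-\tR).
\end{equation}
From time $\zeta$ on, all quantities are set equal to 0.

\begin{lemma}\label{stable}
Let $(u,\Phi)$ be a limit from Lemma \ref{limit}. If
\begin{equation}\label{track}
\lim_{\ep\to0}\E\big|\Phi^\pi_t(x)-U^\ep_t(x)\tR^\pi_t(x)\big|=0\qquad\text{for all $\pi$ and $x$}
\end{equation}
holds for $t=s$, then it holds for all $t\ge s$.
\end{lemma}

Note that \eqref{track} identifies $\Phi_t$ as a function of $u$ up to time $t$. If the same $\tR_s$ works for every subsequential limit, then the whole sequence $(u^n,\Phi^n)$ converges.

\subsection{Proof of Lemma \ref{stable}}

Fix a horizon $T$ and take $\ep\le1$. Put
$$
R=\frac\Phi U,\qquad R_\ep=\frac{\Phi^\ep}{U^\ep},\qquad D=R_\ep-\tR,\qquad\Gamma=U^\ep D,\qquad\cE=\frac{\Gamma^2}{U^\ep}.
$$
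Since $|D|\le1$, we have $\Gamma^2\le\cE\le|\Gamma|\le U^\ep$. We will apply It\^o's formula to $\cE(x)$ for fixed $x$ and integrate against $w$. To justify this, first work between a time $s'>s$ and the first time that $\<u_t,w\>\le1/j$, with compactly supported approximations of $w$. The restrictions are then removed by dominated convergence, and by Fatou's lemma for the gradient term.

\step{Drift terms.} For $f=\Phi$ or $U$, the drift of $f^\ep$ is $\alpha\Delta f^\ep+\cB f$, where $\cB f$ is $P_\ep$ applied to the other drift terms in \eqref{Phi}. Let $q_{ij}=\kappa p_{2\ep}(x_i-x_j)$. We write $\approx$ for equality up to an error that is bounded by $C(1+\sum q_{ij})$ and tends to 0 in $L^1(d\P\,dt\,w\,dx)$. The fields $\Phi$ and $U$ are bounded and continuous, so \eqref{gauss} gives
$$
\cB f\approx\Theta f^\ep+\sum_{i<j}q_{ij}(f^{\ep,ij}-f^\ep),\qquad U^\ep c^\ep(x_i,x_j)\approx q_{ij}U^{\ep,ij}.
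$$
Combining these with \eqref{kolm}, we find that $\Gamma=\Phi^\ep-U^\ep\tR$ satisfies
\begin{equation}\label{Gamma}
\text{drift}(\Gamma)-\alpha\Delta\Gamma\approx\Theta\Gamma+\sum_{i<j}q_{ij}(\Gamma^{ij}-\Gamma).
\end{equation}
The first order part of $d\cE$ is $2D\,d\Gamma-D^2dU^\ep$. Apart from the Laplacians, its drift is
$$
\approx\Theta\cE+\sum_{i<j}q_{ij}\big[(2DD^{ij}-D^2)U^{\ep,ij}-\cE\big]\le bk\,\cE+\sum_{i<j}q_{ij}\cE^{ij}.
$$
Integrating out $x_j$ bounds $\int wq_{ij}\cE^{ij}$ by $\kappa$ times the integral of $w\cE$ for the merged partition.

\step{Laplacian term.} This is
$$
\alpha(2D\Delta\Gamma-D^2\Delta U^\ep)=\alpha\Delta\cE-2\alpha U^\ep|\nabla D|^2.
$$

\step{White noise.} For a bounded function $f$ on $\RR^d$ let
$$
K_i[f](x,y)=\int f(z)\big|_{z_i=y}\prod_{j\ne i}p_\ep(x_j-z_j)u(z_j)\,dz_j.
$$
The martingale part of $d\Phi^\ep(x)$ is $\sum_i\int p_\ep(x_i-y)K_i[R](x,y)\,\cM(dt,dy)$, and that of $dU^\ep(x)$ is obtained by putting $R=1$. The second order term in $d\cE$ is $1/U^\ep$ times the quadratic variation of $d\Gamma-D\,dU^\ep$, which has the same martingale part as $d\Phi^\ep-R_\ep\,dU^\ep$. So this term is at most $\kappa k\sum_iJ_i\,dt$, where
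$$
J_i(x)=\frac1{U^\ep(x)}\int p_\ep(x_i-y)^2\,K_i[R-R_\ep(x)](x,y)^2\,u(y)(1-u(y))\,dy.
$$
It is important that $J_i$ does not involve $\tR$. Let $I(\ep)=\sum_\pi\sum_i\E\int_s^T\!\int wJ_i\,dx\,dt$ and $e(t)=\sum_\pi\E\int w\cE_t\,dx$. We have shown that for $t\le T$
\begin{equation}\label{energy}
e(t)+2\alpha\sum_\pi\E\int_s^t\!\!\int wU^\ep|\nabla D|^2\le e(s)+C\int_s^te(v)\,dv+\kappa kI(\ep)+o(1),
\end{equation}
where the $o(1)$ is bounded for $\ep\le1$.

\begin{lemma}\label{comm}
If $\gamma>0$, then $I(\ep)$ is bounded on $(0,1]$ and tends to 0 as $\ep\to0$.
\end{lemma}

We prove this in the next subsection. By hypothesis $e(s)\to0$, so Gronwall's inequality gives $e(t)\to0$ for all $t\le T$.

It remains to pass to a fixed $x$. Write the equation for $\Gamma$ in mild form on $[t-h,t]$. By \eqref{Gamma}, the drift other than $\alpha\Delta\Gamma$ is bounded by $C(1+\sum q_{ij})$. Since $P_{2\alpha v}q_{ij}\le Cv^{-1/2}$, it contributes $O(h^{1/2})$. The stochastic integral has variance at most $C\int_0^h\!\int p_{2\alpha v+\ep}(y)^2\,dy\,dv\le Ch^{1/2}$. Thus
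$$
\E|\Gamma_t(x)|\le Ch^{1/4}+\E P_{2\alpha h}|\Gamma_{t-h}|(x)\le Ch^{1/4}+C_{h,x}\,e(t-h)^{1/2}.
$$
Let $\ep\to0$ and then $h\to0$. Since $\Phi^\ep\to\Phi$ boundedly, \eqref{track} follows. \qed

\subsection{Proof of Lemma \ref{comm}}

Where the density is not too small, we control $J_i$ by the gradient term in \eqref{energy}. Where it is small we need the following estimate, which is proved in Section \ref{sec:two}.

\begin{lemma}\label{two}
Suppose $\gamma>0$. There is a $\nu>1/4$ with the following property. For all $N$ and $T$ there is a $C$ such that, for every solution of \eqref{spde} with $0\le\ell\le u\le1$, all $x$, all small $\ep$, and $(N\sqrt\ep)^{-1}\le\lambda\le N\ep^{-4}$,
$$
\int_0^T\E\Big[\lambda^2\,\ell^\ep_t(x)\big(u^\ep_t(x)-\ell^\ep_t(x)\big)e^{-\lambda u^\ep_t(x)}\Big]dt\le C\ep^{2\nu}.
$$
\end{lemma}

Fix $N\ge1$. We split $I(\ep)$ into three parts according to the size of $u^\ep(x_i)$.

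\step{High density: $u^\ep(x_i)>N\sqrt\ep$.} We have $K_i[f]^2\le K_i[1]K_i[f^2]$, $K_i[1]=U^\ep/u^\ep(x_i)$ and $p_\ep\le\ep^{-1/2}$. Therefore
\begin{equation}\label{J1}
J_i\le\frac{\cV}{\sqrt\ep\,u^\ep(x_i)},\qquad\text{where }\cV=P_\ep(UR^2)-U^\ep R_\ep^2.
\end{equation}
As $\cV\le U^\ep$, this already shows that $J_i\le\ep^{-1/2}$ everywhere. Next, $(\partial_a-\frac12\Delta)(U^aR_a^2)=-U^a|\nabla R_a|^2$, and $U^aR_a^2\to UR^2$ boundedly as $a\to0$. Hence
$$
\cV=\int_0^\ep P_{\ep-a}\big(U^a|\nabla R_a|^2\big)\,da.
$$
Inequality \eqref{energy} did not use \eqref{track}, so we may apply it with $\tR=0$ to get
\begin{equation}\label{diss}
\E\int_s^T\!\!\int wU^a|\nabla R_a|^2\le C(1+\kappa I(a)),\qquad a\le1.
\end{equation}
The high density part of $I(\ep)$ is thus at most $C_0(N\ep)^{-1}\int_0^\ep(1+I(a))\,da$, where $C_0$ does not depend on $N$.

\step{Low density: $\ep^4<u^\ep(x_i)\le N\sqrt\ep$.} Write $\ell=\ell^{B_i}$, $\rho=\ell/u$ and $\rho_\ep=\ell^\ep(x_i)/u^\ep(x_i)$. By \eqref{cond},
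$$
K_i[R-R_\ep(x)](x,y)=\E\Big[\chi\,(\rho(y)-\rho_\ep)\prod_{j\ne i}P_\ep\ell^{B_j}(x_j)\,\Big|\,\cG_\infty\Big].
$$
Since $P_\ep\ell^{B_j}\le u^\ep\le1$, Jensen's inequality gives
\begin{equation}\label{J2}
J_i\le\frac1{u^\ep(x_i)}\int p_\ep(x_i-y)^2\,u(y)(1-u(y))\,\E\big[(\rho(y)-\rho_\ep)^2\mid\cG_\infty\big]\,dy.
\end{equation}
Under the probability density $p_\ep(x_i-y)u(y)/u^\ep(x_i)$, the function $\rho\in[0,1]$ has mean $\rho_\ep$, so its variance is at most $\rho_\ep(1-\rho_\ep)$. Thus $J_i\le\ep^{-1/2}\,\E[\rho_\ep(1-\rho_\ep)\mid\cG_\infty]$.

Cover the present range by the $O(\log(1/\ep))$ events $\{1/2<\lambda u^\ep(x_i)\le1\}$ with $\lambda=2^j/(N\sqrt\ep)\le\ep^{-4}$. On each of them
$$
\rho_\ep(1-\rho_\ep)\le C\lambda^2\ell^\ep(u^\ep-\ell^\ep)e^{-\lambda u^\ep}.
$$
By Lemma \ref{two}, this part of $I(\ep)$ is at most $C_N\,\ep^{2\nu-1/2}\log(1/\ep)$, which tends to 0.

\step{Very low density: $u^\ep(x_i)\le\ep^4$.} Let $y_t=u^\ep_t(x_i)$. By \eqref{J2}, $\kappa J_i\,dt\le d\<y\>_t/y_t$. The Cauchy-Schwarz inequality gives $|\Delta u^\ep|\le C\ep^{-1}\sqrt{u^\ep}$, so the drift of $y$ is bounded in absolute value by $C\ep^{-1}\sqrt y$. Applying It\^o's formula to $\sqrt{y+a}$ and letting $a\downarrow0$, we get
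$$
\E\int_s^T\1_{\{y_t>0\}}\,y_t^{-3/2}\,d\<y\>_t\le C\ep^{-1}.
$$
In the present range $1/y\le\ep^2y^{-3/2}$, so this part of $I(\ep)$ is $O(\ep)$.

\step{Conclusion.} We have shown that
\begin{equation}\label{boot}
I(\ep)\le\frac{C_0}{N\ep}\int_0^\ep(1+I(a))\,da+\omega_N(\ep),
\end{equation}
where $\omega_N$ is bounded on $(0,1]$ and tends to 0 at 0. Fix $N\ge4C_0$ and let $C'=1+\sup\omega_N$. If $1+I(\ep)\le c_1+c_2\ep^{-1/2}$ on $(0,1]$, then by \eqref{boot} the same bound holds with constants $C'+c_1/4$ and $c_2/2$. Some bound of this form holds, because $J_i\le\ep^{-1/2}$. Iterating, we see that $I$ is bounded. Now \eqref{boot} gives $\limsup_{\ep\to0}I(\ep)\le C_0(1+\sup I)/N$ for every $N$, and the lemma follows. \qed

\section{Proof of Theorem \ref{lineage}}\label{sec:lin}

\subsection{Test functions}

We use random labels to record the genealogy. Let $\cS(y)$ be a random subset of $\{1,\dots,k\}$ whose law is continuous in $y\in\RR$. To it we associate the function
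$$
g(x,\pi)=\prod_{B\in\pi}\P\big(\cS(x_{\min B})\supset B\big).
$$
A {\bf test function} of a genealogy is a finite product
$$
\Psi=\prod_mg_m(X_{t-t_m},\Pi_{t-t_m}),\qquad 0\le t_1<t_2<\dots<t,
$$
of such functions. Intersecting independent random sets shows that this class is closed under multiplication.

The functions $g$ separate the pairs $(x,\pi)$ in which $x$ is constant on blocks. Indeed, if $\cS(y)$ omits only $i$, and does so with probability $1-f(y)$, then $g=f(x_i)$. If $\cS$ omits exactly one of $i$ and $j$, chosen by a fair coin, then $g$ is 0 when they share a block and $1/4$ otherwise.

\begin{lemma}\label{fdd}
For each test function $\Psi$, $U^\ep_t(x)Q^\ep_{t,x}(\Psi)$ converges in $L^1$ to a limit $\Phi_t(x)$. The limit has a version that is continuous in $x$, and $(u^n,U^nQ^n(\Psi))\Rightarrow(u,\Phi_t(x))$.
\end{lemma}

\begin{proof}
Give all the labels to all type 1 cells. At time $t_m$, let each cell intersect its set of labels with an independent copy of $\cS_m(y)$, where $y$ is its location. Given $u^n$ and the genealogy, the probability that the $i$th sampled cell carries label $i$ for every $i$ is $\Psi$. So $U^nQ^n(\Psi)=\Phi^n_t(x^n)$, for $\chi^n=1$ and the partition into singletons.

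At time $t_m$ the density $\ell^{n,B}(y)$ is multiplied by $\P(\cS_m(y)\supset B)$, up to an error that tends to 0 locally uniformly in probability. This follows from Hoeffding's inequality and a union bound over $O(L_n)$ demes, since $M_n\ge cL_n$. So Lemma \ref{limit} applies successively from each $t_m$. In a joint subsequential limit, $\Phi_{t_1}=g_1U_{t_1}$, and $\Phi$ is multiplied by $g_m$ at each later $t_m$.

Let $\tR_{t_1}=g_1$, let $\tR$ evolve by \eqref{kolm}, and multiply it by $g_m$ at each later $t_m$. By the Markov property, $\tR_t(x)=Q^\ep_{t,x}(\Psi)$. Property \eqref{track} holds at time $t_1$. It is preserved by the multiplications, and by Lemma \ref{stable} it is preserved in between. So it holds at time $t$.
\end{proof}

\subsection{Comparison with Brownian motion}

Let $W_x$ be the law of a Brownian motion started at $x$, with independent coordinates of variance $2\alpha r$, and independent of $u$.

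\begin{lemma}\label{dom}
Let $k=1$ or $2$, and let $H^\ep$ be the product of the $H^\ep_{t,x_i}$. Put $A^\ep=0$ if $k=1$ and $A^\ep=A^{\ep,12}$ if $k=2$. If $\Lambda\ge0$ is a measurable function of $Z$ on $[0,r]$ and of $u$ on $[0,t-r]$, then
$$
\E\Big[U^\ep_t(x)\,H^\ep\big(e^{-A^\ep_r}\Lambda\big)\Big]\le e^{kbr}\,\E W_x\big[\Lambda\,U^\ep_{t-r}(Z_r)\big].
$$
\end{lemma}

\begin{proof}
First let $\Lambda=f(Z_r)$, where $f$ is bounded, continuous, and determined by $u$ up to time $s=t-r$. As a function of $(t,x)$, with $s$ fixed, $\tR=H^\ep(e^{-A^\ep_r}f(Z_r))$ solves \eqref{kolm} with $\tR^{12}=0$. So $U^\ep\tR$ has drift
$$
\alpha\Delta(U^\ep\tR)+\tR\,(\cB U-c^\ep U^\ep),
$$
where the term with $c^\ep$ is absent if $k=1$. By \eqref{gauss}, $\cB U-c^\ep U^\ep\le kb\,U^\ep$. Taking expectations in the mild form gives the result in this case.

By the Markov property we can iterate, and obtain the inequality for products of nonnegative bounded continuous functions of finitely many $Z_{r_j}$ and of $u|_{[0,s]}$. Both sides are integrals with respect to finite measures. So the inequality extends to measurable rectangles, and then to all measurable sets.
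\end{proof}

\begin{proof}[Proof of Theorem \ref{lineage}]
By Lemma \ref{dom}, the random measures $\mu^\ep=u^\ep_t(x)H^\ep_{t,x}$ have means bounded by $e^{bt}W_x$, so they are tight. By Lemma \ref{fdd} with $k=1$, $\mu^\ep(\Psi)$ converges in $L^1$ for a countable family of bounded continuous functions that determines measures. So every limit in law of $(\mu^\ep,\mu^{\ep'})$, as $\ep,\ep'\to0$, lies on the diagonal. Hence $\mu^\ep$ converges in probability. The limit has mass $u_t(x)$, and we call it $u_t(x)H_{t,x}$.

Letting $\ep\to0$ in Lemma \ref{dom} shows that, for $0\le s<t$ and $f\ge0$ determined by $u$ up to time $s$,
\begin{equation}\label{dom0}
\E\big[u_t(x)H_{t,x}(f(Z_{t-s}))\big]\le e^{bt}\,\E P_{2\alpha(t-s)}(fu_s)(x).
\end{equation}
In particular $u_s(Z_{t-s})>0$ almost surely, and it does not matter which jointly measurable version of $H_{s,y}$ is used in the statement.

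To prove the Markov property, let $\Psi$ be a test function for lineages started at time $s$. By Lemma \ref{fdd}, $H_{s,y}(\Psi)$ has a version $R(y)$ that is continuous on $\{u_s>0\}$, and $\E[u^\ep_s(y)|H^\ep_{s,y}(\Psi)-R(y)|]\to0$. In the Markov property for $H^\ep_{t,x}$, Lemma \ref{dom} therefore allows us to replace $H^\ep_{s,Z_{t-s}}(\Psi)$ by $R(Z_{t-s})$ with a vanishing error. Since $R$ is almost surely continuous at $Z_{t-s}$ under $H_{t,x}$, we can then let $\ep\to0$.
\end{proof}

\section{Proofs of Lemma \ref{hazard} and Theorems \ref{main} and \ref{tracer}}\label{sec:gen}

\subsection{Coalescence times}

Let $\hat\P^\ep$ be the finite measure under which $u$ has law $U^\ep_t(x)\,d\P$ and, given $u$, the $Z^i$ and $\be_{ij}$ are as in the definition of $Q^\ep_{t,x}$. Define $\hat\P$ in the same way from $U_t(x)$ and the $H_{t,x_i}$. By Theorem \ref{lineage}, the law of $(u,Z,\be)$ under $\hat\P^\ep$ converges to its law under $\hat\P$. Let $S^\ep_{ij}$ be the time at which $A^{\ep,ij}$ reaches $\be_{ij}$. We will prove Lemma \ref{hazard} together with
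\begin{equation}\label{joint}
(u,Z,\be,S^\ep)\text{ under }\hat\P^\ep\ \Rightarrow\ (u,Z,\be,S)\text{ under }\hat\P.
\end{equation}
Each $S_{ij}$ is a function of $(u,Z^i,Z^j,\be_{ij})$, and $u^\ep\le1$, so it is enough to take $k=2$. We may assume that $\gamma>0$ and $\hat\P\ne0$.

Put $\cL^a_r=\int_0^rp_a(Z^1_v-Z^2_v)\,dv$. Given $(u,Z)$, the probability that $S^\ep>r$ is $e^{-A^\ep_r}$. So for functionals $\Lambda_r$ as in Lemma \ref{dom},
\begin{align*}
\hat\E^\ep[\Lambda_{S^\ep};S^\ep\le t]=\hat\E^\ep\int_0^{S^\ep\wedge t}\Lambda_r\,dA^\ep_r&\le C\,\E W_x\int_0^t\Lambda_r\,u^{\ep/2}_{t-r}\big(\tfrac{Z^1_r+Z^2_r}2\big)\,d\cL^{2\ep}_r,\\
\hat\E^\ep\int_0^{S^\ep\wedge t}\Lambda_r\,d\cL^{2\ep}_r&\le C\,\E W_x\int_0^t\Lambda_r\,U^\ep_{t-r}(Z_r)\,d\cL^{2\ep}_r,\\
\hat\E^\ep[\Lambda_t;S^\ep=\infty]&\le C\,\E W_x\Lambda_t.
\end{align*}
Under $W_x$, Tanaka's formula and Doob's inequality show that the local times of $Z^1-Z^2$ at levels $y$ and $0$ differ, in supremum over $[0,t]$, by at most $C|y|^{1/2}$ in $L^2$. Take $\Lambda_r=\sup_{v\le r}|\cL^{2\ep}_v-\cL^a_v|$ in the first and third bounds, and use the Cauchy-Schwarz inequality. This gives
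\begin{equation}\label{LT1}
\hat\E^\ep\sup_{r\le S^\ep\wedge t}|\cL^{2\ep}_r-\cL^a_r|\le Ca^{1/4},\qquad2\ep\le a\le1.
\end{equation}
Next let $\underline u_r=\min_iu_{t-r}(Z^i_r)$ and take $\Lambda_r=\1_{\{\underline u_r\le\delta\}}$ in the first two bounds. Since $u$ is continuous,
\begin{equation}\label{LT2}
\limsup_{\ep\to0}\hat\E^\ep\int_0^{S^\ep\wedge t}\1_{\{\underline u_r\le\delta\}}\,(dA^\ep_r+d\cL^{2\ep}_r)\le C\delta.
\end{equation}

By \eqref{LT1}, $(u,Z,\be,S^\ep,\cL^{2\ep}_{\cdot\wedge S^\ep})$ is tight. Let $(u,Z,\be,S^*,\cL)$ be a subsequential limit. Then $\cL$ is continuous, and by \eqref{LT1} and the Borel-Cantelli lemma it is the almost sure uniform limit of $\cL^{2^{-m}}_{\cdot\wedge S^*}$. The measure $d\cL$ is carried by $\{Z^1=Z^2\}$, and by \eqref{LT2} it does not charge $\{\underline u=0\}$. So \eqref{defA} reduces to
$$
A_r=\kappa\int_0^r\frac{d\cL_v}{\underline u_v},\qquad r\le S^*\wedge t.
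$$
On $\{\underline u\ge\delta/2\}$, the density $dA^\ep/d\cL^{2\ep}$ converges uniformly to a function that equals $\kappa/\underline u$ where $Z^1=Z^2$. Inserting a continuous cutoff in $\underline u$, and removing it by \eqref{LT2}, we see that $A^\ep_{S^\ep\wedge t}$ converges jointly with the other variables to $A_{S^*\wedge t}$, which is finite. Thus $A$ is continuous on $[0,S^*\wedge t]$, and
$$
A_{S^*}=\be\ \text{ if }S^*\le t,\qquad A_t\le\be\ \text{ if }S^*=\infty.
$$

Now $A$ is a nondecreasing process determined by $(u,Z)$, and $\be$ is independent of $(u,Z)$ and unbounded. By Fubini's theorem, either $A$ is finite and continuous on $[0,t]$, or it rises continuously to arbitrarily high levels. In both cases the formula for $A_r$ holds whenever $A_r<\infty$. This proves Lemma \ref{hazard}. Almost surely, $\be$ is neither $A_t$ nor one of the countably many values that $A$ takes more than once. Hence $S^*=S$, which proves \eqref{joint}. \qed

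\subsection{Proof of Theorem \ref{main}}

Given $(u,Z)$, the $S_{ij}$ are independent, and by Lemma \ref{hazard} they have no atoms in $[0,t]$. Also $Z^i=Z^j$ at time $S_{ij}$. So $Q_{t,x}$ is well defined and carried by continuous paths, and each test function is a $\hat\P$-almost everywhere continuous function of $(Z,S)$. By \eqref{joint}, for bounded continuous $\phi$,
$$
\E\big[\phi(u)\,U^\ep_t(x)Q^\ep_{t,x}(\Psi)\big]\to\E\big[\phi(u)\,U_t(x)Q_{t,x}(\Psi)\big].
$$
Therefore the limit in Lemma \ref{fdd} is $U_t(x)Q_{t,x}(\Psi)$.

For tightness we use the graphical representation, see \cite[Section 1.1]{DF}. Each ordered pair of neighbors has voter arrows at rate $r_n$ and selection arrows at rate $\tilde r_n$. Going back in time, a lineage must cross every voter arrow that points to it, and may cross every such selection arrow. Consider all paths of this kind from a given site. The expected number whose spatial trajectory lies in a given set is $e^{2M_n\tilde r_nt}$ times the probability of that set for a simple random walk on $L_n^{-1}\ZZ$ with jump rate $2M_n(r_n+\tilde r_n)$. The factor is bounded, and the walk converges to Brownian motion. So the mean measures of $U^nQ^n$ are tight, and hence so are the random measures.

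Let $(u,\mu)$ be a subsequential limit. Then $\mu$ is carried by genealogies with continuous paths in which $X^i_r=X^j_r$ for $r\ge T_{ij}$. Choose a countable dense set of times $t_m$, including 0, such that $\E\mu(T_{ij}=t-t_m)=0$ whenever $t_m>0$. Test functions using these times are $\mu$-almost everywhere continuous; for $t_m=0$ this holds because $\infty$ is an isolated value of $T_{ij}$. So $\mu(\Psi)=U_t(x)Q_{t,x}(\Psi)$ almost surely. A countable multiplicative family of these functions separates the genealogies in question, and it follows that $\mu=U_t(x)Q_{t,x}$. \qed

\subsection{Proof of Theorem \ref{tracer}}

Consider a conditional moment
$$
\E^n\prod_{m=0}^p\prod_j\ell^n_{t_m}(y_{mj}),\qquad 0=t_0<t_1<\dots<t_p.
$$
We claim that it converges, jointly with $u^n$, to a function of $u$ up to time $t_p$. For $p=0$ this is clear. For the induction step take $s=t_{p-1}$, let $\chi^n$ be the product of the factors with $m<p$, and give all the labels to the cells that carry the tracer. By the induction hypothesis, $\Phi_s$ in Lemma \ref{limit} is a function of $u$ up to time $s$, the same for every subsequence. Then $\tR_s=\Phi^\ep_s/U^\ep_s$ satisfies \eqref{track}, and Lemma \ref{stable} proves the claim.

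By Theorem \ref{DF}, the random laws $\P(\ell^n\in\cdot\mid u^n)$ are tight, and their limits are carried by continuous $[0,1]$-valued fields. Such a law is determined by its moments, so every joint limit with $u^n$ has the form $(u,\mu(u))$. For bounded continuous $\phi$ and $\psi$,
$$
\E[\phi(u)\,\mu(u)(\psi)]=\lim\E[\phi(u^n)\psi(\ell^n)]=\E[\phi(u)\psi(\ell)].
$$
Hence $\mu(u)=\P(\ell\in\cdot\mid u)$.

In the case $p=1$, $\chi^n=1$, formula \eqref{track} reads
$$
\E\Big[\prod_i\ell_t(x_i)\,\Big|\,u\Big]=\lim_{\ep\to0}U^\ep_t(x)\,Q^\ep_{t,x}\Big[\prod_{B\in\Pi_t}\frac{g_0^\ep}{f_0^\ep}(X^{\min B}_t)\Big].
$$
The ratio $g^\ep_0/f^\ep_0$ converges to $\rho_0$ locally uniformly on $\{f_0>0\}$, and by \eqref{dom0} the limiting lineages end in this open set. So \eqref{joint} gives \eqref{duality}. The equation for $m$ is \eqref{Phi} with $k=1$. Finally, $m^a/u^a\to m/u$ locally uniformly on $\{u>0\}$ as $a\to0$. Hence \eqref{H1} follows from \eqref{diss}, Lemma \ref{comm}, lower semicontinuity of the Dirichlet integral, and Fatou's lemma. \qed

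\section{Proof of Lemma \ref{two}}\label{sec:two}

By rescaling space and time, which only changes $b$, $N$ and $T$, we may assume that $\alpha=1/2$ and $\kappa=1$. We also take $x=0$. The proof uses the two functions
$$
F(z)=\tfrac14(5+z^2)\,e^{-0.55z^2},\qquad G(z)=2+2z^2+e^{-0.55z^2}.
$$

\begin{lemma}\label{ineq}
There is a $c_0>0$ such that for all real $z$
$$
\text{\rm(i)}\quad F''+zF'+2F-F^2\ge\frac F{25},\qquad\qquad\text{\rm(ii)}\quad\frac{G''-zG'}{2G}+\frac34\le F-c_0.
$$
\end{lemma}

The verification is in Section \ref{sec:ineq}. Part (i) says that $F$ is a subsolution of the profile equation for the very singular solution of Brezis, Peletier and Terman \cite{BPT}. Part (ii) bounds the principal eigenvalue of the Ornstein-Uhlenbeck process killed at rate $F$. Using (ii), fix $\mu\in(0.75,0.76)$ and $\delta\in(0,1/2)$ so that
\begin{equation}\label{mu}
\frac{G''-zG'}{2G}+\mu\le(1-\delta)(F-\delta),
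\end{equation}
and fix $\nu\in(1/4,\mu-1/2)$. Let $V$ and $h$ be the bounded solutions of
$$
\partial_\sigma V=\tfrac12V''-\tfrac12V^2,\qquad\partial_\sigma h=\tfrac12h''-(1-\delta)Vh,\qquad V_0=h_0=\lambda p_\ep.
$$
For two independent super-Brownian motions, these functions with $\delta=0$ would compute the expectation exactly. The slack $\delta$ pays for the factor $1-u$ in the Wright-Fisher noise.

\step{Bounds on $V$.} The comparison principle gives
\begin{equation}\label{Vup}
0\le h_\sigma\le V_\sigma\le\min\{\lambda p_{\sigma+\ep},\,2/\sigma\}.
\end{equation}
Let $a(\sigma)=\min\{1,c(1+\sigma/\ep)^{1/50}\}$. We claim that if $c=c(N)$ is small, then
\begin{equation}\label{Vlow}
V_\sigma(y)\ge\frac{a(\sigma)}{\sigma+\ep}\,F\Big(\frac y{\sqrt{\sigma+\ep}}\Big).
\end{equation}
At $\sigma=0$ this holds because $F\le Cp_1$ and $\lambda\ge(N\sqrt\ep)^{-1}$. The right side, call it $v$, is a subsolution, since by Lemma \ref{ineq}(i)
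$$
(\sigma+\ep)^2\big(\partial_\sigma v-\tfrac12v''+\tfrac12v^2\big)=(\sigma+\ep)a'F-\tfrac a2\big(F''+zF'+2F-aF^2\big)\le0.
$$

Put $\ep_1=\ep\log(1/\ep)$, $\tau=\sigma+\ep_1$ and $z=y/\sqrt\tau$. We only consider $\tau\le1$. Let $C_1$ be a large constant and let $\ep$ be small. For $\sigma\ge C_1\ep_1$ we have $a(\sigma)=1$ and $1\le\tau/(\sigma+\ep)\le1+1/C_1$. So \eqref{Vlow} implies
\begin{equation}\label{Vlow2}
\tau V_\sigma(y)\ge\max\{F(z)-\delta,\ e^{-0.56z^2}\},\qquad\sigma\ge C_1\ep_1.
\end{equation}

\step{Bounds on $h$.} Take the geometric mean of the two bounds in \eqref{Vup} at $\sigma=\ep$, with weight $2/\log(1/\ep)$ on the first. Since $\lambda\le N\ep^{-4}$, this gives $h_\ep(y)\le C\ep^{-1}e^{-y^2/2\ep_1}$. As $h$ is a subsolution of the heat equation,
$$
h_\sigma\le C\ep^{-1}\ep_1^{1/2}\,p_\tau,\qquad\sigma\ge\ep.
$$
The function $\bar h=\tau^{-\mu}G(z)p_\tau(y)$ satisfies
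$$
\partial_\sigma\bar h-\tfrac12\bar h''=-\frac1\tau\Big(\mu+\frac{G''-zG'}{2G}\Big)\bar h\ge-(1-\delta)V\bar h
$$
for $\sigma\ge C_1\ep_1$, by \eqref{mu} and \eqref{Vlow2}. Comparing from time $C_1\ep_1$ on, we obtain
\begin{equation}\label{hup}
h_\sigma(y)\le C\ep^{-1}\ep_1^{\mu+1/2}\,\bar h\le C\ep^\nu\tau^{-1.26}e^{-0.495z^2},\qquad\sigma\ge C_1\ep_1.
\end{equation}
For smaller $\sigma$, \eqref{Vup} gives $h\le V\le C\ep^{-4.5}e^{-z^2/2}$, and $\tau\le C\ep_1$. So for all $\sigma$ we have the crude bounds
\begin{equation}\label{crude}
h_\sigma(y)\le C\ep^\nu\tau^{-5}e^{-z^2/4},\qquad V_\sigma(y)\le C\tau^{-5}.
\end{equation}

\step{It\^o's formula.} The integrand in Lemma \ref{two} is at most 1, and $2\nu<3/5$. So we may suppose that $t\ge\ep^{3/5}$. Let $\sigma_*=\frac12(t\wedge1)^{3/2}$, which exceeds $C_1\ep_1$ for small $\ep$. For $s\in[t-\sigma_*,t]$ and $\sigma=t-s$, put
$$
Y_s=\<\ell_s,h_\sigma\>,\qquad Y'_s=\<u_s-\ell_s,h_\sigma\>,\qquad\Xi_s=e^{-\<u_s,V_\sigma\>}.
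$$
The quantity to be estimated is $\E(Y_tY'_t\Xi_t)$. From \eqref{spde},
\begin{align*}
\text{drift}(\Xi)&=-\Xi\,\big[\tfrac12\<u^2,V^2\>+b\<u(1-u),V\>\big]\le0,\\
\text{drift}(Y)&\le(1-\delta)\<\ell,Vh\>+bY,\\
d\<Y,\Xi\>&=-\Xi\,\<\ell(1-u),Vh\>\,ds,\\
d\<Y,Y'\>&=-\<\ell(u-\ell),h^2\>\,ds\le0.
\end{align*}
The two middle lines also hold for $Y'$, with $u-\ell$ in place of $\ell$. Therefore
\begin{equation}\label{ito}
\text{drift}(YY'\Xi)\le2b\,YY'\Xi+\Xi\,\<u,h\>\<(u-\delta)^+,Vh\>.
\end{equation}

\step{The error term.} By \eqref{crude}, the expectation of the last term in \eqref{ito} is at most
\begin{equation}\label{err}
C\ep^{2\nu}\tau^{-15}\int e^{-y^2/4\tau}\,\E[\Xi_s;u_s(y)>\delta]\,dy.
\end{equation}
We show that the integral is smaller than every power of $\tau$. This is clear for the part with $|y|>\tau^{2/5}$.

For the rest, the mild form of \eqref{spde} and the Burkholder-Davis-Gundy inequality give the standard estimate
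$$
\|u_s(y)-u_s(y')\|_{L^p}\le C_{p,T}\big(|y-y'|^{1/2}+|y-y'|\,s^{-1/2}\big),
$$
uniformly in the initial state. Our choice of $\sigma_*$ ensures that $s\ge t/2\ge\tau^{2/3}/2$. So the right side is at most $C_p\tau^{1/15}$ when $|y|,|y'|\le\tau^{2/5}$. Let $\hat u$ be the average of $u_s$ over $\{|y'|\le\sqrt{\sigma+\ep}\}$. By \eqref{Vlow}, $\<u_s,V_\sigma\>\ge c\,\hat u/\sqrt\tau$. Hence for $|y|\le\tau^{2/5}$ and every $p$,
$$
\E[\Xi_s;u_s(y)>\delta]\le e^{-c\delta/(2\sqrt\tau)}+\P(|u_s(y)-\hat u|>\delta/2)\le C_p\tau^{p/15}.
$$
Thus \eqref{err} is at most $C\ep^{2\nu}$.

\step{The initial term.} At $\sigma=\sigma_*$, \eqref{hup} and \eqref{Vlow2} give
$$
h\le C\ep^\nu\tau^{-0.26-1/8}\,V^{7/8}e^{-0.005z^2}.
$$
By H\"older's inequality and $u\le1$, it follows that $\<u,h\>\le C\ep^\nu\tau^{-0.26-1/16}\<u,V\>^{7/8}$. Since $v^{7/4}e^{-v}$ is bounded, at time $t-\sigma_*$ we have
$$
YY'\Xi\le C\ep^{2\nu}\sigma_*^{-0.645}\le C\ep^{2\nu}(t\wedge1)^{-0.97}.
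$$
Now \eqref{ito} and Gronwall's inequality give $\E(Y_tY'_t\Xi_t)\le C\ep^{2\nu}(t\wedge1)^{-0.97}$. This is integrable over $[0,T]$, and Lemma \ref{two} follows. \qed

\section{Proof of Lemma \ref{ineq}}\label{sec:ineq}

Put $y=z^2$ and $E=e^{-0.55y}$. For a function $f$ of $y$ we have $f''=2f_y+4yf_{yy}$ and $zf'=2yf_y$. All decimals below are exact.

\step{Part (i).} Since $F=\frac54(1+y/5)E$, differentiation gives
$$
F''+zF'+2F=\tfrac54E\,(1.3-0.19y+0.022y^2).
$$
Also $(1+y/5)^2E\le e^{-0.15y}\le1-0.15y+0.01125y^2$, so
$$
F^2+F/25\le\tfrac54E\,(1.29-0.1795y+0.0140625y^2).
$$
The difference of the two polynomials is $0.01-0.0105y+0.0079375y^2$. Its discriminant is negative, so it is positive.

\step{Part (ii).} Since $G=2+2y+E$,
$$
\tfrac12(G''-zG')+\tfrac34G=3.5-0.5y+(1.155y+0.2)E.
$$
After division by $G$ this tends to $-1/4$ as $y\to\infty$, while $F\to0$. So it suffices to show that the displayed expression is strictly less than $FG$ for every $y\ge0$. Multiplying by $2/E$, we must show that
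\begin{equation}\label{last}
(7-y)e^{0.55y}+2.31y+0.4<(5+y)(1+y)+\tfrac12(5+y)E.
\end{equation}
For $y\ge7$ this is clear. In the power series of $(7-y)e^{0.55y}$ the coefficient of $y^j$ is $0.55^{j-1}(3.85-j)/j!$, which is negative for $j\ge4$. Hence
$$
(7-y)e^{0.55y}\le7+2.85y+0.51y^2+0.043y^3.
$$
The function $(5+y)E$ is convex on $[0,\infty)$, so it is at least $5-1.75y$. For $y\le7$, the right side of \eqref{last} therefore exceeds the left side by at least
$$
0.1-0.035y+0.49y^2-0.043y^3\ge0.1-0.035y+0.189y^2>0.
$$
This proves Lemma \ref{ineq}. \qed

\end{document}
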